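\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\Ad}{\mathrm{Ad}^2}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Sums of hyper-Kloosterman sums]{Sums of hyper-Kloosterman sums via the local functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buttcane expanded smooth sums of the first hyper-Kloosterman sums over the spectrum of $SL(3,\Z)$.
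We give a short proof of his formula, with the same test function and the same Bessel transform.
In place of the Whittaker--Plancherel theorem and the orthogonality of the $GL(3)$ Bessel functions, we apply the $GL(3)\times GL(1)$ local functional equation twice.
\end{abstract}

\maketitle

In 1980, Kuznetsov \cite{Kuz} showed that a smooth sum of classical Kloosterman sums over their moduli has an exact expansion in automorphic forms for $SL(2,\Z)$.
Eight years later, Bump, Friedberg and Goldfeld \cite{BFG} found hyper-Kloosterman sums in the Fourier coefficients of Poincar\'e series for $SL(3,\Z)$, and proposed separating them from the other terms.
Buttcane achieved this in \cite{Hyper}, having treated the long-element sums in \cite{ArithKuz}.

The sums in question belong to the Weyl element $w_5$.
For $m,n,c\in\Z_{\ne0}^2$ with $m_1c_2=n_2c_1^2$, and with $e(x)=e^{2\pi ix}$, they are
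\[ S_{w_5}(m,n,c)=\delta_{c_1\mid c_2}\sum_{\substack{x_1\bmod c_1,\ x_2\bmod c_2\\(x_1,c_1)=(x_2,c_2/c_1)=1}} e\Bigl(\frac{n_1x_1+m_1\overline{x_1}x_2}{c_1}+\frac{m_2\overline{x_2}}{c_2/c_1}\Bigr). \]
When $n_2=m_1$, this is $|c_1|$ times the hyper-Kloosterman sum $\operatorname{Kl}_3(n_1,m_1,m_2,c_1)$.

\begin{thm}[{\cite[Thm 1]{Hyper}}]
\label{thm:pure}
For $f\in C_c^\infty(\R^\times)$, $C>0$ and $m,n\in\Z_{\ne0}^2$,
\[ \sum_{\substack{c\in\Z_{\ne0}^2\\ m_1c_2=n_2c_1^2}} S_{w_5}(m,n,c)f\Bigl(C^3\frac{m_1^2m_2n_1}{n_2c_1^3}\Bigr)
=|m_1m_2n_1|\sum_{d\ge0}\int_{\mathcal{B}_3^{d*}}\frac{\lambda_\Xi(n)\overline{\lambda_\Xi(m)}}{L(1,\Ad\Xi)}\widehat F^d(\mu_\Xi)\,d_H\Xi, \]
with the weights $\widehat F^d$ described in Section \ref{sect:results}.
\end{thm}

Here $\mathcal{B}_3^{d*}$ is the generic spectrum of minimal weight $d$; see Section \ref{sect:spectral}.

The formula comes from computing a Fourier coefficient of a Poincar\'e series in two ways.
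The hard step is to recognize the spectral weight as a Bessel transform.
In \cite{Hyper}, the test function is expanded by the Whittaker--Plancherel theorem.
The Bessel functions enter through wave packets of Whittaker functions, and the weight is recovered from their orthogonality.
This rests on the uniform estimates for Whittaker and Bessel functions developed in \cite{ArithKuz}.

We work instead inside a single representation.
The integral of a Whittaker function over the unipotent group, which formally defines the Bessel function, is not absolutely convergent.
The integral over the one-dimensional \emph{center} of that group is, and the local functional equation evaluates it.
Fourier inversion on the real line then gives the spectral weight.
No estimate has to be uniform in the representation, and one argument covers every minimal weight as well as the complementary series.

The test function, the Poincar\'e series and the deduction of Theorem \ref{thm:pure} from Theorem \ref{thm:main} below are Buttcane's.
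On $GL(2)$, the passage from the local functional equation to Kuznetsov's formula is due to Cogdell and Piatetski-Shapiro \cite{CPS}.
On $GL(3)$, Baruch \cite{Baruch} used a kernel formula to identify the $p$-adic Bessel distributions, and Qi \cite{Qi} derived a formula for the Bessel function formally from the $GL(3)\times GL(2)$ functional equations.
Mellin--Barnes integrals for Bessel functions of higher rank are derived in \cite{GL4,Kim}.
Our identity \eqref{eq:double} is modeled on the local functional equation of the Bump--Friedberg integral \cite{BF}, whose archimedean theory is developed in \cite{LocalBF}; we prove what we need directly.
Averaging over the center of the unipotent group is a device used by Miller and Schmid \cite{MS}, and Fourier inversion of matrix coefficients in the Kirillov model appears in Lapid and Mao \cite{LM}.

\section{Results}
\label{sect:results}

Let $f\in C_c^\infty(\R^\times)$.
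Choose $h_1\in C_c^\infty((0,\infty))$ and an even $h_2\in C_c^\infty(\R)$ with $h_1(1)=h_2(0)=1$.
For $y\in(\R^\times)^2$, put
\begin{align*}
T(y)&=\delta_{y_1<0}\sqrt{|y_1|}\,h_2\bigl(|y_1|^{-1/2}\bigr)\sum_{\pm}f\bigl(\pm y_2\sqrt{|y_1|}\bigr)\,\widetilde{h_1}\bigl(\pm\sqrt{|y_1|}\bigr),\\
\widetilde{h_1}(x)&=\int_0^\infty e\bigl(x(\tau+\tau^{-1})\bigr)h_1(\tau^2)\frac{d\tau}{\tau^2}.
\end{align*}
The function $T$ is called $T_{w_l}(F)$ in \cite{Hyper}.
With $K^d_{w_l}$ the long-element Bessel function of Section \ref{sect:MB}, set
\begin{equation}
\label{eq:Fhat}
\widehat F^d(\mu)=\frac14\int_{(\R^\times)^2}T(y)\overline{K^d_{w_l}(y,\mu)}\,\frac{dy_1\,dy_2}{|y_1y_2|^3}.
\end{equation}
We prove the main theorem of \cite{Hyper}, under slightly weaker hypotheses on $h_1$ and $h_2$.

\begin{thm}[{\cite[Thm 3]{Hyper}}]
\label{thm:main}
For $m,n\in\Z_{\ne0}^2$,
\begin{multline*}
|n_2|\sum_{\substack{c\in\Z_{\ne0}^2\\ m_1c_2=n_2c_1^2}} S_{w_5}(m,n,c)f\Bigl(\frac{m_1^2m_2n_1}{n_2c_1^3}\Bigr)
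+\sum_{c\in\Z_{\ne0}^2}S_{w_l}(m,n,c)\,T\Bigl(\frac{m_1n_2c_2}{c_1^2},\frac{m_2n_1c_1}{c_2^2}\Bigr)\\
=|m_1m_2n_1n_2|\sum_{d\ge0}\int_{\mathcal{B}_3^{d*}}\frac{\lambda_\Xi(n)\overline{\lambda_\Xi(m)}}{L(1,\Ad\Xi)}\widehat F^d(\mu_\Xi)\,d_H\Xi.
\end{multline*}
The sums over $c$ are finite, and both \eqref{eq:Fhat} and the spectral side converge absolutely.
\end{thm}

To deduce Theorem \ref{thm:pure}, suppose that $f(x)=0$ for $|x|<T_1$ and that $h_2$ is supported in $(-\frac1{200},\frac1{200})$.
Apply Theorem \ref{thm:main} to $f(C^3\,\cdot)$ and $h_2(X\,\cdot)$.
On the support of $T$ we have $|y_1^2y_2|\ge(200X/C)^3T_1$, while the arguments of $T$ in the long-element sum satisfy $|y_1^2y_2|=|m_1^2m_2n_1n_2^2/c_1^3|$.
That sum therefore vanishes once
\[ X>\frac{C\,|m_1^2m_2n_1n_2^2|^{1/3}}{200\,T_1^{1/3}}. \]

Our proof quotes three classical results: the growth bound \eqref{eq:gauge} for a fixed Whittaker function, the functional equation \eqref{eq:FE}, and the spectral expansion in its Rankin--Selberg normalization.
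From \cite{Hyper,ArithKuz} we take definitions but no lemmas.
We do not treat the two other results of \cite{Hyper}, namely the expansion into $w_5$ Bessel functions and the asymptotics of the spectral side.

\section{Background}

Let $G=PGL(3,\R)$ and $\Gamma=SL(3,\Z)$.
The groups $U$ and $Y$ consist of the matrices
\[ u(x_1,x_2,x_3)=\begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix},\qquad y=(y_1,y_2)=\diag(y_1y_2,y_1,1),\quad y_i\in\R^\times. \]
The center of $U$ consists of the elements $z(x)=u(0,0,x)$.
Put $\psi_y(u)=e(y_1x_1+y_2x_2)$ and $\psi=\psi_{(1,1)}$.
We use $du=dx_1\,dx_2\,dx_3$ on $U(\R)$, and three measures on $Y$:
\[ d^\times y=\frac{dy_1\,dy_2}{|y_1y_2|},\qquad d^*y=\frac{dy_1\,dy_2}{|y_1y_2|^2},\qquad dy=\frac{dy_1\,dy_2}{|y_1y_2|^3}. \]

We write a matrix as the list of its rows, $g=[\bg_1,\bg_2,\bg_3]$, and denote the standard row vectors by $\be_1,\be_2,\be_3$.
In $G$ we have $w_5=[\be_3,\be_1,\be_2]$ and $w_l=[\be_3,\be_2,\be_1]$.
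Haar measure is normalized by $dg=du\,dy\,du'$ for $g=uyw_lu'$.
The diagonal part of $g$ in the Iwasawa decomposition has coordinates
\[ \sy_1(g)=\frac{\|\bg_2\times\bg_3\|}{\|\bg_3\|^2},\qquad \sy_2(g)=\frac{|\det g|\,\|\bg_3\|}{\|\bg_2\times\bg_3\|^2}. \]

Let $\overline U_{w_l}=U$ and $\overline U_{w_5}=\{u(x_1,0,x_3)\}$.
For $w\in\{w_5,w_l\}$, an element of $\Gamma$ in the Bruhat cell of $w$ is uniquely $bcwb'$ with $b\in U(\Q)$, $b'\in\overline U_w(\Q)$ and $c=\diag(1/c_2,c_2/c_1,c_1)$, where $c_1,c_2\in\Z_{\ne0}$.
The Kloosterman sums are
\[ S_w(m,n,c)=\sum_{bcwb'\in U(\Z)\backslash\Gamma/\overline U_w(\Z)}\psi_m(b)\psi_n(b'), \]
where for $w_5$ we require $m_1c_2=n_2c_1^2$.
They are written out in \cite{BFG}.

\subsection{Gamma factors}
For a character $\chi=\sgn^\ell|\cdot|^s$ of $\R^\times$, write $\Re\chi=\Re s$ and $\chi^*=|\cdot|\chi^{-1}$, and define
\begin{equation}
\label{eq:G}
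\cG(\chi)=(2\pi)^{-s}\Gamma(s)\bigl(e^{\pi is/2}+(-1)^\ell e^{-\pi is/2}\bigr).
\end{equation}
If $0<\Re\chi<1$, the integrals of $e(\tau)\chi(\tau)\,d\tau/|\tau|$ over bounded intervals are uniformly bounded, and they tend to $\cG(\chi)$ as the interval increases to $\R$.
The reflection formula gives $\cG(\chi)\cG(\chi^*)=\chi(-1)$ and
\begin{equation}
\label{eq:Q}
\cG\bigl(\chi\sgn^d|\cdot|^{\frac{d-1}2}\bigr)\,\cG\bigl(\chi|\cdot|^{-\frac{d-1}2}\bigr)=i^d(2\pi)^{1-2s}Q(d,s),\qquad Q(d,s)=\frac{\Gamma(\frac{d-1}2+s)}{\Gamma(\frac{d+1}2-s)}.
\end{equation}

\subsection{Whittaker models}
A generic irreducible unitary representation $\Pi$ of $G$ has a minimal weight $d\ge0$ and spectral parameters $\mu$ with $\mu_1+\mu_2+\mu_3=0$.
We attach to it three characters $\xi_j=\sgn^{\delta_j}|\cdot|^{\mu_j}$ with product $1$, and a number $\theta<\frac12$.
\begin{itemize}
\item For $d=0,1$, we take $\delta=(d,d,0)$ and $\theta=\max_j|\Re\mu_j|$. Here $\Pi$ is induced from the $\xi_j$.
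\item For $d\ge2$, we take $\delta=(d,0,d)$ and $\theta=0$. Here $\mu=(\frac{d-1}2+r,-\frac{d-1}2+r,-2r)$ with $r\in i\R$, and $\Pi$ is induced from the weight $d$ discrete series of $GL(2,\R)$ twisted by $|\det|^r$.
\end{itemize}
Let $\cW$ be the smooth $\psi$-Whittaker model of $\Pi$.
Implied constants may depend on $\Pi$, on the vectors involved and on the test functions.
We fix $\sigma$ and $\epsilon$ with
\[ \theta<\sigma<\tfrac12,\qquad 0<\epsilon<\tfrac14-\tfrac\sigma2. \]

By \cite[Thm 15.2.5]{Wallach}, or \cite[Sect 2.6]{BP}, each $W\in\cW$ satisfies
\begin{equation}
\label{eq:gauge}
W(g)\ll_{A_1,A_2}\sy_1(g)^{A_1}\sy_2(g)^{A_2}\qquad\text{for all real }A_1,A_2<1-\theta.
\end{equation}

The $GL(3)\times GL(1)$ functional equation (\cite{JPSS}, \cite[Thm 5.1]{JS}) states that
\begin{equation}
\label{eq:FE}
\gamma(\chi)\int_\R W[a\bg_1,\bg_2,\bg_3]\,\chi(a)\frac{da}{a^2}=\int_{\R^2}W[\bg_2,\bg_3,a\bg_1+x\bg_3]\,\chi(a)\frac{dx\,da}{a^2},
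\end{equation}
where $\gamma(\chi)=\prod_j\cG((\xi_j\chi)^*)$.
The right side is usually written using $g\mapsto W(w_l\,{}^tg^{-1})$; the substitution $(a,x)\mapsto(1/a,-x/a)$ brings it to the form above.
For $\theta<\Re\chi<1-\theta$, both sides converge absolutely by \eqref{eq:gauge}, and $\gamma(\chi)$ is finite and nonzero.

The Kirillov inner product on $\cW$ is the integral of $W\overline{W'}$ over the upper-left $GL(2,\R)$ modulo its unipotent subgroup.
It converges absolutely by \eqref{eq:gauge}, and in coordinates it is
\begin{equation}
\label{eq:Kirillov}
\langle W,W'\rangle=\int_\R\int_Y\bigl(W\overline{W'}\bigr)[t_1t_2\be_1,\ b\be_1+t_1\be_2,\ \be_3]\,d^*t\,db.
\end{equation}

\subsection{The spectral expansion}
\label{sect:spectral}
A point $\Xi$ of the generic spectrum of $L^2(\Gamma\backslash G)$ is a representation $\Pi$ as above, realized on cusp forms or unitary Eisenstein series $\phi$ with Hecke eigenvalues $\lambda_\Xi(n)=\lambda_\Xi(|n_1|,|n_2|)$.
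It carries the Petersson inner product $\langle\cdot,\cdot\rangle_\Xi$, taken on the inducing data in the case of Eisenstein series.
We ignore null sets of $\Xi$.
There is an isomorphism $\phi\mapsto W_\phi$ onto $\cW$ such that
\begin{equation}
\label{eq:Hecke}
\int_{U(\Z)\backslash U(\R)}\phi(ug)\overline{\psi_n(u)}\,du=\frac{\lambda_\Xi(n)}{|n_1n_2|}W_\phi(ng),\qquad n\in\Z_{\ne0}^2.
\end{equation}
These Fourier coefficients vanish on the rest of the spectrum.

For $P\in C_c^\infty(\Gamma\backslash G)$, Langlands' theorem \cite[Ch VI]{MW} provides smooth vectors $P_\Xi$ with
\begin{equation}
\label{eq:Langlands}
\langle\phi,P_\Xi\rangle_\Xi=\int_{\Gamma\backslash G}\phi\overline P\,dg,\qquad P(g)=\int P_\Xi(g)\,d\Xi,
\end{equation}
the last integral being over the whole spectrum, and $\int|P_\Xi(g)|\,d\Xi$ is locally bounded.
(The pointwise form follows from Parseval and Cauchy--Schwarz, since $P$ is a finite sum of convolutions \cite{DM}.)

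The Rankin--Selberg formula of Jacquet and Shalika, stated for cusp forms and Eisenstein series together in \cite[Thm 8.1.2.1]{BPCZ}, reads
\begin{equation}
\label{eq:RS}
\langle\phi,\phi'\rangle_\Xi=c_\Xi\,L(1,\Ad\Xi)\,\langle W_\phi,W_{\phi'}\rangle.
\end{equation}
With our measures the data are as follows, where $\Phi$ runs over the cusp forms for $SL(2,\Z)$.
\[ \renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
\Xi&L(1,\Ad\Xi)&c_\Xi&d\Xi\\\hline
\text{cuspidal}&\text{the adjoint $L$-value}&3&\text{counting measure}\\
\text{induced from }\Phi\otimes|\det|^r&L(1,\Ad\Phi)\,|L(1+3r,\Phi)|^2&2&2\,dr/(2\pi i)\\
\text{minimal parabolic}&\prod_{j\ne k}\zeta(1+\mu_j-\mu_k)&1&\frac16\,d\mu_1\,d\mu_2/(2\pi i)^2
\end{array} \]
As in \cite{Hyper}, the constants are absorbed into the measure, so $d_H\Xi=4\,d\Xi/c_\Xi$.
(This gives the constants $\frac43,4,\frac23$.
The arXiv version of \cite[Thm 2]{ArithKuz} has the same first and third constants, but prints $2$ for the second.
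The argument below does not depend on these values.)

\subsection{The Mellin--Barnes integral of the Bessel function}
\label{sect:MB}
Fix $\Omega>\max_j|\Im\mu_j|$.
Let $\cC$ be the upward contour that follows $\Re s=\sigma$ for $|\Im s|\le\Omega$ and $\Re s=-\epsilon$ for $|\Im s|\ge\Omega$, with horizontal segments joining the pieces.
The Bessel function of \cite[Sect 3.2]{Hyper} is
\[ K(y)=K^d_{w_l}(y,\mu)=\int_\cC\int_\cC|4\pi^2y_1|^{1-s_1}|4\pi^2y_2|^{1-s_2}\widehat K(s,\sgn y)\frac{ds_1\,ds_2}{(2\pi i)^2}, \]
where $\widehat K(s,\varepsilon)$ is defined for $\varepsilon\in\{\pm1\}^2$ as follows.

For $d\ge2$, put $z_1=s_1+2r$, $z_2=s_2-2r$ and $z_3=1-s_1-s_2$.
Then
\begin{equation}
\label{eq:K2}
\widehat K(s,\varepsilon)=\frac{(-\varepsilon_1\varepsilon_2)^d}{4\pi^2}\,B^\varepsilon\,Q(d,s_1-r)\,Q(d,s_2+r).
\end{equation}
Here $B^{++}=0$, and $B^{+-}$, $B^{-+}$, $B^{--}$ are the beta values $B(z_1,z_3)$, $B(z_2,z_3)$, $B(z_1,z_2)$.

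For $d=0,1$, put $D(s)=\Gamma(1-s_1-s_2)\prod_j\Gamma(s_1-\mu_j)\Gamma(s_2+\mu_j)$.
After the reflection formula is applied to the gamma functions in its denominators, the definition in \cite{Hyper} becomes
\begin{equation}
\label{eq:K01}
\widehat K(s,\varepsilon)=\frac{D(s)}{16\pi^5\prod_{j<k}\sin\frac\pi2(\mu_j+\delta_j-\mu_k-\delta_k)}\sum_{\mathrm{cyc}}g^\varepsilon.
\end{equation}
The sum is over the cyclic permutations of the pairs $(\mu_j,\delta_j)$, and
\begin{align*}
g^{++}&=\tfrac13\sin\pi(s_1+s_2)\textstyle\prod_{j<k}\sin\pi(\mu_j-\mu_k),\\
g^{+-}&=(-1)^{\delta_1}\sin\pi(\mu_2-\mu_3)\sin\pi(s_1-\mu_1)\sin\pi(s_2+\mu_2)\sin\pi(s_2+\mu_3),\\
g^{-+}&=(-1)^{\delta_3}\sin\pi(\mu_1-\mu_2)\sin\pi(s_1-\mu_1)\sin\pi(s_1-\mu_2)\sin\pi(s_2+\mu_3),\\
g^{--}&=(-1)^{\delta_2}\sin\pi(\mu_1-\mu_3)\sin\pi(s_1-\mu_2)\sin\pi(s_2+\mu_2)\sin\pi(s_1+s_2).
\end{align*}
At zeros of the denominator, \eqref{eq:K01} is understood by continuity in $\mu$.

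\section{Preliminaries on Bessel functions}

All of these cases come from a single product.
For $\chi_i=\sgn^{\ell_i}|\cdot|^{s_i}$, define
\[ \kappa(\chi_1,\chi_2)=\cG\bigl((\chi_1\chi_2)^*\bigr)\prod_{j=1}^3\cG(\chi_1\xi_j^{-1})\,\cG(\chi_2\xi_j). \]
The following is a trigonometric identity, which we check in Section \ref{sect:trig}.

\begin{lem}
\label{lem:kappa}
For every $d\ge0$,
\[ K(y)=\frac{|y_1y_2|}4\sum_{\ell\in\{0,1\}^2}\int_\cC\int_\cC\frac{\kappa(\chi_1,\chi_2)}{\chi_1(y_1)\chi_2(y_2)}\frac{ds_1\,ds_2}{(2\pi i)^2}. \]
\end{lem}

By \eqref{eq:G} and \eqref{eq:Q}, $\kappa$ is holomorphic when each $s_i$ lies on or between $\cC$ and the line $\Re s=\sigma$.
Stirling's formula gives $\cG(\chi)\ll(1+|s|)^{\Re s-1/2}$ in vertical strips, away from poles.
So $\kappa$ grows at most polynomially in that region, and on $\cC\times\cC$ we have
\[ \kappa(\chi_1,\chi_2)\ll(1+|s_1+s_2|)^{\frac12+2\epsilon}\prod_{i=1}^2(1+|s_i|)^{-\frac32-3\epsilon}\ll\prod_{i=1}^2(1+|s_i|)^{-1-\epsilon}. \]
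Hence the integral converges absolutely, $K$ is continuous, and
\begin{equation}
\label{eq:Kbound}
K(y)\ll\prod_{i=1}^2\bigl(|y_i|^{1-\sigma}+|y_i|^{1+\epsilon}\bigr).
\end{equation}

Next we integrate a Whittaker function over the center of $U$.
At $g=yw_lu(x_1,x_2,x_3)$,
\[ \sy_1\sy_2\le|y_1y_2|\,(1+x_3^2)^{-1/2}\bigl(1+(x_3-x_1x_2)^2\bigr)^{-1/2}. \]
Since $1-\sigma>\frac12$, the bound \eqref{eq:gauge} and Cauchy--Schwarz give
\begin{equation}
\label{eq:center}
\int_\R|W(yw_luz(x))|\,dx\ll|y_1y_2|^{1-\sigma},\qquad\text{uniformly in }u\in U(\R).
\end{equation}
In Section \ref{sect:kernel}, we evaluate the integral.

\begin{prop}
\label{prop:kernel}
If $W\in\cW$ has compactly supported restriction to $Y$, then for $y\in Y$,
\[ \int_\R W(yw_lz(x))\,dx=\int_YK(y_1t_2,y_2t_1)\,W(t)\,d^*t. \]
\end{prop}

\section{Poincar\'e series and Kloosterman sums}

\subsection{The test function}
Let $A(g)=g_{21}g_{32}-g_{22}g_{31}$.
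If $g_{32}A(g)\ne0$, then row and column operations give a unique factorization in $G$,
\[ g=u\,[a_1a_2\be_3,\ a_1\be_1,\ \zeta\be_1+\be_2]\,v,\qquad u\in U(\R),\quad v=u(v_1,0,v_3), \]
with $a_i\in\R^\times$ and $\zeta\in\R$.
These are smooth coordinates on the open set $g_{32}A(g)\ne0$.
Choose $h_3\in C_c^\infty(\R)$ with integral $1$, and define
\[ F(g)=\psi(uv)\,f\bigl(a_2\sqrt{|a_1|}\bigr)\,h_1(a_1)\,h_2\bigl(\zeta/\sqrt{|a_1|}\bigr)\,h_3(v_1)h_3(v_3). \]
Modulo $U(\R)$, the support is a compact subset of the coordinate patch.
Extended by zero, $F$ is therefore smooth on $G$ and compactly supported modulo $U(\R)$.

On the cell of $w_5$ we have $\zeta=0$, so
\begin{equation}
\label{eq:T5}
\int_{\overline U_{w_5}(\R)}F\bigl((1,y_2)w_5v\bigr)\overline{\psi(v)}\,dv=f(y_2).
\end{equation}
On the long cell we let the character vary, and define
\[ H(y,t)=\int_{U(\R)}F(yw_lu)\overline{\psi_t(u)}\,du,\qquad y\in Y,\quad t\in[\tfrac12,2]^2. \]
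Write $u=u(0,x,0)v$.
For $x\ne0$, the matrix $yw_lu(0,x,0)=[y_1y_2\be_3,y_1\be_2,\be_1+x\be_2]$ has left factor $u(y_1/x,0,0)$ and coordinates $a_1=-y_1/x^2$, $a_2=-xy_2$, $\zeta=1/x$.
The substitution $x=\mp\sqrt{|y_1|}/\tau$ now gives
\begin{align*}
H(y,t)={}&\delta_{y_1<0}\sqrt{|y_1|}\,h_2\bigl(|y_1|^{-1/2}\bigr)\int_\R h_3(v_1)e\bigl((1-t_1)v_1\bigr)dv_1\\
&\times\sum_\pm f\bigl(\pm y_2\sqrt{|y_1|}\bigr)\int_0^\infty e\bigl(\pm\sqrt{|y_1|}\,(\tau+t_2/\tau)\bigr)h_1(\tau^2)\frac{d\tau}{\tau^2}.
\end{align*}
In particular, $H(y,(1,1))=T(y)$.

The same computation shows that $F(yw_lu)$ vanishes unless $y$ lies in a region
\[ \mathcal{S}:\qquad |y_1|\gg1,\quad |y_2|\asymp|y_1|^{-1/2}. \]
On $\mathcal{S}$ we have
\begin{equation}
\label{eq:Hbound}
\int_{U(\R)}|F(yw_lu)|\,du\ll|y_1|^{1/2},\qquad H(y,t)\ll|y_1|^{1/4}.
\end{equation}
The first bound is trivial.
The second is van der Corput's second derivative test, since $(\tau+t_2/\tau)''\asymp1$ on the range of integration.
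Finally, $dy\asymp|y_1|^{-1}d^\times y$ on $\mathcal{S}$, so
\begin{equation}
\label{eq:Sint}
\int_{\mathcal{S}}|y_1|^{\nu}\,dy<\infty\qquad\text{for }\nu<1.
\end{equation}

From these estimates and Proposition \ref{prop:kernel}, we will deduce the following in Section \ref{sect:weight}.

\begin{prop}
\label{prop:weight}
Let $\Pi$ be generic, irreducible and unitary, with parameters $d$ and $\mu$.
Then \eqref{eq:Fhat} converges absolutely.
If $W_F\in\cW$ satisfies
\begin{equation}
\label{eq:WF}
\langle W,W_F\rangle=\int_{U(\R)\backslash G}W\overline F\,dg\qquad\text{for all }W\in\cW,
\end{equation}
then $W_F(I)=4\widehat F^d(\mu)$.
\end{prop}

\subsection{The Kuznetsov formula}
We now prove Theorem \ref{thm:main}.
Regard $m$ and $n$ as elements of $Y$, and set
\[ P_m(g)=\sum_{\gamma\in U(\Z)\backslash\Gamma}F(m\gamma g),\qquad
\mathcal{P}=(n_1n_2)^2\int_{U(\Z)\backslash U(\R)}P_m(un^{-1})\overline{\psi_n(u)}\,du. \]
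The function $F(m\,\cdot)$ is compactly supported on $U(\Z)\backslash G$.
So $P_m\in C_c^\infty(\Gamma\backslash G)$, and only finitely many $\gamma$ contribute to $\mathcal{P}$.

The condition $A\ne0$ defines the union of the cells of $w_5$ and $w_l$, and no other cell meets the support of $F$.
The terms with a given $w$ and $c$ unfold to
\begin{equation}
\label{eq:cell}
(n_1n_2)^2S_w(m,n,c)\int_{\overline U_w(\R)}F(mcwun^{-1})\overline{\psi_n(u)}\,du,
\end{equation}
subject to $m_1c_2=n_2c_1^2$ when $w=w_5$.
To see this condition, write $u=v\,u(0,x,0)$ and unfold only the integral over $v\in\overline U_{w_5}$.
Conjugation by $u(0,x,0)$ preserves $dv$ and $\psi_n(v)$, and $w_5u(0,x,0)=u(x,0,0)w_5$.
What remains is the mean of a $1$-periodic function of $x$ that is a constant multiple of $e((m_1c_2/c_1^2-n_2)x)$.
This mean vanishes unless the condition holds.

The substitution $u\mapsto n^{-1}un$ has Jacobian $(n_1n_2)^{-2}$ on $U$ and $|n_1^2n_2|^{-1}$ on $\overline U_{w_5}$.
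Moreover,
\[ mcw_ln^{-1}w_l^{-1}=\Bigl(\frac{m_1n_2c_2}{c_1^2},\frac{m_2n_1c_1}{c_2^2}\Bigr),\qquad
mcw_5n^{-1}w_5^{-1}=\Bigl(1,\frac{m_1^2m_2n_1}{n_2c_1^3}\Bigr), \]
the latter under the condition just found.
By \eqref{eq:cell}, \eqref{eq:T5} and $H(y,(1,1))=T(y)$, we see that $\mathcal{P}$ is the left side of Theorem \ref{thm:main}.

For $\phi$ in a generic $\Xi$, unfolding and \eqref{eq:Hecke} give
\[ \int_{\Gamma\backslash G}\phi\overline{P_m}\,dg=\frac{\lambda_\Xi(m)}{|m_1m_2|}\int_{U(\R)\backslash G}\bigl(W_\phi\overline F\bigr)(mg)\,dg=|m_1m_2|\lambda_\Xi(m)\int_{U(\R)\backslash G}W_\phi\overline F\,dg. \]
Compare this with \eqref{eq:Langlands} and \eqref{eq:RS}.
The case $m=(1,1)$ shows that a vector $W_F$ satisfying \eqref{eq:WF} exists.
For general $m$, the Whittaker function of $(P_m)_\Xi$ is then
\[ \frac{|m_1m_2|\,\overline{\lambda_\Xi(m)}}{c_\Xi L(1,\Ad\Xi)}\,W_F. \]
Inserting the expansion \eqref{eq:Langlands} into $\mathcal{P}$ and using \eqref{eq:Hecke}, we obtain the absolutely convergent integral over the generic spectrum
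\[ \mathcal{P}=|m_1m_2n_1n_2|\int\frac{\lambda_\Xi(n)\overline{\lambda_\Xi(m)}}{L(1,\Ad\Xi)}\,W_F(I)\,\frac{d\Xi}{c_\Xi}. \]
By Proposition \ref{prop:weight}, this is the right side of Theorem \ref{thm:main}. \qed

\section{Analyzing the spectral weight}
\label{sect:weight}

We now prove Proposition \ref{prop:weight}.
For $y\in\mathcal{S}$ and $t\in[\frac12,2]^2$, the bounds \eqref{eq:Kbound} and \eqref{eq:Hbound} give
\[ K(y_1t_2,y_2t_1)\overline{H(y,t)}\ll|y_1|^{\frac34+\frac\sigma2+\epsilon}. \]
The exponent is less than $1$.
By \eqref{eq:Sint}, the integral
\[ J(t)=\int_YK(y_1t_2,y_2t_1)\overline{H(y,t)}\,dy \]
has an integrable majorant independent of $t$, and so is continuous.
We have $\overline{J(1,1)}=4\widehat F^d(\mu)$, which proves the claim about convergence.

Choose $W_0\in\cW$ with $W_0(I)\ne0$.
For $\eta_1,\eta_2\in C_c^\infty((\frac12,2))$, put $\widehat\eta_i(x)=\int_\R\eta_i(\tau)e(-\tau x)\,d\tau$ and
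\[ W(g)=\int_{\R^2}W_0\bigl(g\,u(x_1,0,0)\,u(0,x_2,0)\bigr)\,\widehat\eta_1(x_1)\widehat\eta_2(x_2)\,dx_1\,dx_2. \]
This lies in $\cW$, because $\Pi$ has moderate growth and the $\widehat\eta_i$ are Schwartz functions.
On $Y$ we have $W(t)=\eta_1(t_1)\eta_2(t_2)W_0(t)$.
At the matrix in \eqref{eq:Kirillov}, the $x_1$-integral still produces the factor $\eta_1(t_1)$, for every $b$.
We will integrate the matrix coefficient
\[ M(x)=\langle\Pi(z(x))W,W_F\rangle \]
over $\R$ in two ways.

First, \eqref{eq:WF} gives
\[ \int_\R M(x)\,dx=\int_Y\int_{U(\R)}\overline{F(yw_lu)}\int_\R W(yw_luz(x))\,dx\,du\,dy. \]
By \eqref{eq:center} and \eqref{eq:Hbound}, the integral of the absolute value is $\ll\int_{\mathcal{S}}|y_1|^{1-\sigma/2}dy<\infty$.
This justifies the order of integration and shows that $M$ is integrable.
Since $z(x)$ commutes with $u$, we can evaluate the inner integral by applying Proposition \ref{prop:kernel} to $\Pi(u)W$, whose restriction to $Y$ is $\psi_t(u)W(t)$.
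For fixed $y$, both $u$ and $t$ range over compact sets, and the $u$-integral yields $\overline{H(y,t)}$.
The majorant for $J$ lets us interchange the integrals over $y$ and $t$, so
\begin{equation}
\label{eq:first}
\int_\R M(x)\,dx=\int_YW(t)J(t)\,d^*t.
\end{equation}

Second, let $N(b)$ be the inner integral of \eqref{eq:Kirillov} with $W'=W_F$.
Right translation by $z(x)$ multiplies the value of $W$ there by $e(bx)$, so
\[ M(x)=\int_\R N(b)e(bx)\,db. \]
The function $N$ is integrable.
It is also continuous: we have $t_1\in[\frac12,2]$ on the support of the integrand, so for bounded $b$ the integrand is $\ll\min(|t_2|^{2-2\sigma},1)$ by \eqref{eq:gauge}, and this is integrable against $dt_2/t_2^2$.
Fourier inversion gives
\begin{equation}
\label{eq:second}
\int_\R M(x)\,dx=N(0)=\int_YW(t)\overline{W_F(t)}\,d^*t.
\end{equation}

By \eqref{eq:first} and \eqref{eq:second}, the continuous function $W_0(t)\bigl(J(t)-\overline{W_F(t)}\bigr)$ integrates to zero against every $\eta_1(t_1)\eta_2(t_2)$.
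It therefore vanishes at $t=(1,1)$, and $W_F(I)=\overline{J(1,1)}=4\widehat F^d(\mu)$. \qed

\section{Identities for the Bessel function}

\subsection{The kernel formula}
\label{sect:kernel}
In this section, we prove Proposition \ref{prop:kernel}.
Let $R(y)=\int_\R W(yw_lz(x))\,dx$.
We claim that for $\Re\chi_1=\Re\chi_2=\sigma$,
\begin{equation}
\label{eq:double}
\mathcal{M}:=\int_YR(y)\chi_1(y_1)\chi_2(y_2)\,d^*y=\kappa(\chi_1,\chi_2)\int_Y\frac{W(t)}{\chi_1(t_2)\chi_2(t_1)}\,d^\times t.
\end{equation}
At $yw_lz(x)$ we have $\sy_i=|y_i|/\sqrt{1+x^2}$.
So by \eqref{eq:gauge}, $R$ is continuous, and the triple integral $\mathcal{M}$ taken with absolute values is $\ll\int_\R(1+x^2)^{\sigma-1}dx<\infty$.

Let $E=\R\be_1+\R\be_3$, with elements written $\bp=p_1\be_1+p_3\be_3$.
In $G$ we have $yw_lz(x)=[y_2\be_3,\be_2,\bp]$, where $\bp=(\be_1+x\be_3)/y_1$ and $d\bp=|y_1|^{-3}dy_1\,dx$.
Thus
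\[ \mathcal{M}=\int_E\frac1{\chi_1(p_1)|p_1|}\int_\R W[a\be_3,\be_2,\bp]\,\chi_2(a)\frac{da}{a^2}\,d\bp. \]
Apply \eqref{eq:FE} to the inner integral, and call the new third row $\bq=a\be_3+x\bp$.
Then $d\bq=|p_1|\,da\,dx$ and $\Delta:=p_1q_3-p_3q_1=ap_1$, so
\begin{equation}
\label{eq:pq}
\gamma(\chi_2)\mathcal{M}=\int_E\frac1{(\chi_1\chi_2)(p_1)}\int_EW[\be_2,\bp,\bq]\,\frac{\chi_2(\Delta)}{\Delta^2}\,d\bq\,d\bp.
\end{equation}

Now hold $\bq$ fixed and write $\bp=b\be_3+\tau\bq$.
Then
\[ p_1=\tau q_1,\qquad\Delta=-bq_1,\qquad d\bp=|q_1|\,db\,d\tau,\qquad W[\be_2,\bp,\bq]=e(\tau)W[\be_2,b\be_3,\bq]. \]
The $\tau$-integral is $\int e(\tau)(\chi_1\chi_2)^{-1}(\tau)\,d\tau=\cG((\chi_1\chi_2)^*)$, which leads to
\begin{equation}
\label{eq:bq}
\gamma(\chi_2)\mathcal{M}=\chi_2(-1)\,\cG\bigl((\chi_1\chi_2)^*\bigr)\int_\R\int_EW[\be_2,b\be_3,\bq]\,\frac{\chi_1^*(q_1)}{q_1^2}\,\frac{\chi_2(b)}{b^2}\,d\bq\,db.
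\end{equation}

The $\tau$-integral converges only conditionally, so we justify this step.
In polar coordinates $\bq=\|\bq\|(\cos\varphi\,\be_1+\sin\varphi\,\be_3)$, the matrix $[\be_2,b\be_3,\bq]$ has $\sy_2=|b\cos\varphi|^{-1}$ and $\sy_1\sy_2=\|\bq\|^{-1}$.
For each sign of $b$,
\[ |q_1|^{-1-\sigma}|b|^{\sigma-2}\,d\bq\,db=\sy_1^{\sigma-1}|\cos\varphi|^{-2\sigma}\,d^\times\sy\,d\varphi. \]
By \eqref{eq:gauge} and $\theta<\sigma<\frac12$, the integral in \eqref{eq:bq} converges absolutely, with or without an extra factor $\|\bq\|^{2\sigma-1}$.
Restrict \eqref{eq:pq} to $\|\bp\|\le L$.
Then $\tau$ runs over an interval of length at most $2L/\|\bq\|$, on which $\int|\tau|^{-2\sigma}d\tau\ll_L\|\bq\|^{2\sigma-1}$.
So Fubini's theorem applies to the restricted integral.
As $L\to\infty$, the $\tau$-integrals stay uniformly bounded and tend to $\cG((\chi_1\chi_2)^*)$.
Dominated convergence proves \eqref{eq:bq}.

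Next apply \eqref{eq:FE} from right to left, with the character $\chi_1^*$ and the rows $\be_1,\be_2,b\be_3$:
\[ \int_EW[\be_2,b\be_3,\bq]\,\frac{\chi_1^*(q_1)}{q_1^2}\,d\bq=|b|\,\gamma(\chi_1^*)\int_\R\frac{W(\diag(a,1,b))}{\chi_1(a)}\frac{da}{|a|}. \]
The matrix $\diag(a,1,b)$ is the point $t=(1/b,a)$ of $Y$.
Also,
\[ \gamma(\chi_1^*)=\prod_j\cG(\chi_1\xi_j^{-1}),\qquad\frac{\chi_2(-1)}{\gamma(\chi_2)}=\prod_j\cG(\chi_2\xi_j). \]
Substituting into \eqref{eq:bq} gives \eqref{eq:double}.

Because $W|_Y$ is smooth and compactly supported, the integral on the right of \eqref{eq:double} is entire in $(s_1,s_2)$ and decays rapidly in vertical strips.
We may therefore recover $R$ by Mellin inversion on $\Re s_1=\Re s_2=\sigma$, and then move both contours to $\cC$.
There $\kappa$ is absolutely integrable, so the $t$-integral can be taken outside.
By Lemma \ref{lem:kappa}, the result is
\[ R(y)=\int_Y\frac{K(y_1t_2,y_2t_1)}{|t_1t_2|}\,W(t)\,d^\times t, \]
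as required. \qed

\subsection{Comparing the Mellin transforms}
\label{sect:trig}
It remains to prove Lemma \ref{lem:kappa}.
We must show that
\begin{equation}
\label{eq:compare}
\widehat K(s,\varepsilon)=(2\pi)^{2s_1+2s_2-4}\cdot\frac14\sum_{\ell\in\{0,1\}^2}\varepsilon_1^{\ell_1}\varepsilon_2^{\ell_2}\,\kappa(\chi_1,\chi_2).
\end{equation}

Suppose $d\ge2$.
By \eqref{eq:Q}, the four factors of $\kappa$ involving $\xi_1$ and $\xi_2$ have product
\[ (-1)^d(2\pi)^{2-2s_1-2s_2}Q(d,s_1-r)\,Q(d,s_2+r). \]
By \eqref{eq:G}, the weighted average over $\ell$ of the other three factors is
\[ (\varepsilon_1\varepsilon_2)^d\,\pi^{-1}\Gamma(z_1)\Gamma(z_2)\Gamma(z_3)\cos\tfrac\pi2(\varepsilon_1z_1+\varepsilon_2z_2+z_3). \]
Since $z_1+z_2+z_3=1$, the cosine is $0$, $\sin\pi z_2$, $\sin\pi z_1$, $\sin\pi z_3$ for the signs $++$, $+-$, $-+$, $--$.
The average is thus $(\varepsilon_1\varepsilon_2)^dB^\varepsilon$, in agreement with \eqref{eq:K2}.

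Suppose $d=0,1$.
Put $a=e^{\pi is_1}$, $b=e^{\pi is_2}$ and $\omega_j=e^{\pi i(\mu_j+\delta_j)}$, so that $\omega_1\omega_2\omega_3=1$.
Write
\[ \alpha=\sum_j\omega_j,\qquad\beta=\sum_j\omega_j^{-1},\qquad V=\prod_{j<k}(\omega_j-\omega_k),\qquad\{x\}=x-x^{-1}. \]
By continuity, we may assume $V\ne0$.
From \eqref{eq:G},
\[ \kappa(\chi_1,\chi_2)=\frac{(-1)^{\ell_1+\ell_2}D(s)}{i(2\pi)^{1+2s_1+2s_2}}\,\Sigma\bigl((-1)^{\ell_1}a,(-1)^{\ell_2}b\bigr), \]
where
\[ \Sigma(a,b)=\bigl(1-(ab)^{-1}\bigr)(a^2+\alpha a+\beta+a^{-1})(b^2+\beta b+\alpha+b^{-1}). \]
So the right side of \eqref{eq:compare} is $D(s)\Sigma^\varepsilon/(i(2\pi)^5)$, where $\Sigma^\varepsilon$ is the part of $\Sigma$ that is odd (for $+$) or even (for $-$) in each variable.
We read off
\begin{align*}
\Sigma^{++}&=(\alpha\beta-1)\{ab\},\\
\Sigma^{--}&=\bigl(ab+(ab)^{-1}+\alpha a/b+\beta b/a\bigr)\{ab\},\\
\Sigma^{+-}&=(\alpha a+a^{-1})(b^2+\alpha)-(a+\beta a^{-1})(b^{-2}+\beta).
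\end{align*}
The product of sines in the denominator of \eqref{eq:K01} equals $iV/8$.
Hence \eqref{eq:compare} reduces to
\begin{equation}
\label{eq:cyc}
\sum_{\mathrm{cyc}}16g^\varepsilon=V\Sigma^\varepsilon.
\end{equation}

For $\varepsilon=(+,+)$, this follows from $\prod_{j<k}\{\omega_j/\omega_k\}=V\prod_{j<k}(\omega_j+\omega_k)=V(\alpha\beta-1)$.
For the other signs, the equality $\{\omega_2/\omega_3\}=\omega_1(\omega_2^2-\omega_3^2)$ gives the Vandermonde identities
\begin{equation}
\label{eq:Vandermonde}
\frac1V\sum_{\mathrm{cyc}}\{\omega_2/\omega_3\}\,\omega_1^k=\alpha,\ 0,\ -1,\ 0,\ \beta\qquad\text{for }k=-2,-1,0,1,2.
\end{equation}
Up to a cyclic permutation,
\begin{align*}
16g^{--}&=-\{\omega_2/\omega_3\}\{a/\omega_1\}\{b\omega_1\}\{ab\}\\
&=\{\omega_2/\omega_3\}\Bigl(\frac ab\,\omega_1^{-2}-ab-\frac1{ab}+\frac ba\,\omega_1^2\Bigr)\{ab\},\\
16g^{+-}&=\{\omega_2/\omega_3\}\{a/\omega_1\}\{b\omega_2\}\{b\omega_3\}\\
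&=\{\omega_2/\omega_3\}\Bigl(\frac a{\omega_1}-\frac{\omega_1}a\Bigr)\Bigl(\frac{b^2+\alpha}{\omega_1}+1-\alpha\beta+(b^{-2}+\beta)\omega_1\Bigr).
\end{align*}
Summing these with \eqref{eq:Vandermonde} gives \eqref{eq:cyc} in both cases.
Finally, the substitution
\[ (a,b,\omega_1,\omega_2,\omega_3)\mapsto(b,a,\omega_3^{-1},\omega_2^{-1},\omega_1^{-1}) \]
fixes $V$ and $\Sigma$, and it turns the case $(+,-)$ into the case $(-,+)$. \qed

\end{document}
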